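\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{Shear subdiffusion at all momenta\\ in non-relativistic holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lifshitz black branes of Einstein-Maxwell-dilaton gravity have a subdiffusive shear mode, $\omega=-iD_4k^4$, which has so far been understood analytically only as $k\to0$. We follow it to arbitrary real momentum, for $1<z<2$ and any number $d\ge2$ of spatial dimensions. We prove that it begins an unbounded curve of purely damped quasinormal modes, which reaches every momentum and passes through a pole-skipping point at every Matsubara frequency. Below the first Matsubara frequency this curve lies between two explicit algebraic curves. At large momentum it obeys a new law, $\omega\simeq-iCk^{2d/(z+d-2)}$, or $\omega\propto-ik^{4/z}$ for $d=2$, whose exponent and coefficient are fixed by the black hole singularity. We also prove the existence of the purely damped gapped mode seen numerically, bound its gap from both sides, and connect it to a pole-skipping point.
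\end{abstract}

\tableofcontents

\section{Introduction}

A conserved density usually relaxes by diffusion, $\omega=-iDk^2$. Constraints can remove the quadratic term and leave the slower process of subdiffusion. This happens in fluids that conserve a dipole moment \cite{GLN} and in charged plasmas with a dynamical gauge field \cite{Ahn}. Such dispersion relations are the first terms of a long-wavelength expansion. Holography lets one ask what becomes of the mode at wavelengths where that expansion is no longer useful.

A simple holographic example of subdiffusion is the Lifshitz black brane of Einstein-Maxwell-dilaton (EMD) theory \cite{KLM,Taylor}. Andrade and Pantelidou found numerically that its shear mode is quartic \cite{AP}. Liu, Wang and Wu derived $\omega=-iD_4k^4$ by matched expansions, for two spatial dimensions and dynamical exponent $1<z<2$ \cite{LWW}. Liu and Wu then traced the quartic law to a singular momentum susceptibility, obtained $D_4$ in closed form, and included translation breaking \cite{LW}. These derivations concern the limit $k\to0$.

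At finite momentum the evidence is numerical. Ref.~\cite{LWW} found a second, gapped, purely imaginary mode. It also found that both modes pass through pole-skipping points at $\omega=-2\pi iTn$ for $n\le3$, and conjectured this for all $n$. The analogous property of ordinary shear diffusion was observed in \cite{BDV}. For the Schwarzschild-AdS$_4$ brane it is understood analytically \cite{Grozdanov,GV}, through algebraically special solutions. We know of no such solutions in the Lifshitz case, where two fields are coupled. Related work includes pole skipping of probes in Lifshitz geometries \cite{YG}, AdS modes at large real or imaginary momentum \cite{FL,AKRS}, and the imprint of the singularity on high overtones \cite{XNL}.

In this work we continue the subdiffusive mode to all real momenta. Let $d\ge2$ and $1<z<2$, set the horizon radius to one, and write $\omega=-i\gamma$. We call a quasinormal mode (QNM) with real $k$ and $\gamma>0$ \emph{purely damped}. We prove the following.
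\begin{enumerate}
\item A continuous curve $\mathcal C$ of purely damped modes leaves the origin of the $(k,\gamma)$ plane as $\gamma\simeq D_4k^4$ and runs to infinity. It reaches every $k>0$ and every level $\gamma=2\pi Tn$, and it meets these levels only at pole-skipping points. This proves the conjecture of \cite{LWW} for the curve of the hydrodynamic mode.
\item For $\gamma<2\pi T$ the curve is an analytic graph $k(\gamma)$ obeying the two-sided bound \eqref{bounds}. The upper bound is saturated at the first pole-skipping point.
\item For large $k$ it is an increasing analytic graph $\gamma(k)$, with
\begin{equation}\label{main}
\omega=-iC\,k^{\frac{2d}{z+d-2}}\,\big(1+o(1)\big)\,.
\end{equation}
The constant $C$ is given in \eqref{C}. For $d=2$ the dispersion thus crosses over from $k^4$ to $k^{4/z}$.
\item At $k=0$ there is exactly one purely damped mode with $\gamma\le2\pi T$. Its gap obeys \eqref{gap}, and a curve of purely damped modes joins it to the other pole-skipping point of the first level.
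\end{enumerate}

Our tool is a real $2\times2$ matrix that measures the flux carried into the black hole interior by sourceless solutions. For a single field it is, up to normalization, the inverse two-sided correlator of \cite{DIKZ}. We determine its signature on the boundary of the quadrant $k,\gamma\ge0$, and the curves follow by continuity. We borrow the continuation towards the singularity from the monodromy method \cite{MN}, energy identities in ingoing variables from \cite{HH}, and the treatment of complex oscillators from \cite{DDT,Shin}.

Sec.~\ref{s2} introduces the model and the master equations. In Sec.~\ref{s3} we construct the flux matrix, study it at small and large damping, and assemble the dispersion curves. Sec.~\ref{s4} discusses the results and what remains open. Two appendices give the details of the large-momentum limit.

\section{The holographic model and the master equations}\label{s2}

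We first recall the background, and then reduce its transverse fluctuations to two equations with a positive energy.

\subsection{The Einstein-Maxwell-dilaton model}

The action is \cite{Taylor}
\begin{equation}
S=\int d^{d+2}x\sqrt{-g}\,\Big[R+N(N-1)-\frac14e^{\lambda\phi}F^2-\frac12(\nabla\phi)^2\Big]\,,\qquad N\equiv z+d\,,
\end{equation}
with $\lambda^2=2d/(z-1)$. Using the scaling symmetry to put the horizon at $r=1$, the black brane is
\begin{equation}
\begin{gathered}
ds^2=-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}+r^2d\vec x_d^{\,2}\,,\qquad f=1-r^{-N}\,,\\
e^{\lambda\phi}=r^{-2d}\,,\qquad A_t'=q\,r^{N-1}\,,\qquad q^2=2(z-1)N\,.
\end{gathered}
\end{equation}
We write $\kappa=2\pi T=N/2$. A general horizon radius is restored by $\omega\to\omega/r_h^z$ and $k\to k/r_h$. Throughout, $1<z<2\le d$.

\subsection{The linear transverse perturbations}

Take $\delta g_{ty}=r^2\mathcal A_t$, $\delta g_{xy}=r^2\mathcal A_x$ and $\delta A_y=a$, all proportional to $e^{-i\omega t+ikx}$. Reduction along $y$ makes $\mathcal A$ a Kaluza-Klein vector, with quadratic Lagrangian
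\begin{equation}
\sqrt{-g}\,\Big[-\frac{r^2}4(d\mathcal A)_{ab}(d\mathcal A)^{ab}-\frac{(\partial a)^2}{2r^{2d+2}}\Big]+q\,a\,(d\mathcal A)_{rt}\,.
\end{equation}
Define $H=k\mathcal A_t+\omega\mathcal A_x$ and $\Pi=r^{d+3-z}\mathcal A_t'+qa$. In radial gauge the independent equations are
\begin{equation}\label{lin}
\begin{gathered}
\Pi'=\frac{k\,r^{d-z-1}}fH\,,\qquad \omega\Pi+kr^{N+1}f\mathcal A_x'=0\,,\\
(r^{z-1-d}fa')'+\Big(\frac{\omega^2}{r^{N+3}f}-k^2r^{z-d-5}\Big)a+q\mathcal A_t'=0\,.
\end{gathered}
\end{equation}
For $d=2$ these are equivalent to Eqs.~(3.2) of \cite{LWW}. In the spirit of \cite{KI}, we set $\Pi=k\psi$, so that $H=r^{z+1-d}f\psi'$. Eliminating $\mathcal A_t'$ and $\mathcal A_x'$ from $H'=k\mathcal A_t'+\omega\mathcal A_x'$ and from the Maxwell equation gives
\begin{equation}\label{master}
\begin{split}
(r^{z+1-d}f\psi')'&=\frac{\gamma^2\psi}{r^{N+1}f}+k\,r^{z-d-3}(k\psi-qa)\,,\\
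(r^{z-1-d}fa')'&=\frac{\gamma^2a}{r^{N+3}f}-q\,r^{z-d-3}(k\psi-qa)+k^2r^{z-d-5}a\,.
\end{split}
\end{equation}
We use these equations also at $k=0$.

At large $r$ they reduce to
\begin{equation}
\vartheta(\vartheta-d+z)\psi=0\,,\qquad(\vartheta-N)(\vartheta+2z-2)a=-qk\psi\,,\qquad\vartheta=r\partial_r\,,
\end{equation}
with corrections in $r^{-2}$, $r^{-2z}$ and $r^{-N}$. The exponents are $N$, $d-z$, $0$ and $2-2z$. The two frame-field sources \cite{RS,LWW} are the boundary values of $V_a=kNa/(qr^N)$ and $V_b=H+r^{2z-2}V_a$. The first is switched on by the exponent $N$ and the second by $d-z$. Hence \emph{the sourceless solutions are exactly those bounded at infinity}. With $\Phi=(\psi,a)^T$, a basis is
\begin{equation}\label{basis}
\Phi_1=\binom1{k/q}+O(r^{-2})\,,\qquad\Phi_2=r^{2-2z}\Big[\binom01+O(r^{-2})\Big]\,.
\end{equation}
Since $2z-2<2$, these Frobenius series have no resonances. They converge for large $|r|$ in every direction, and the solutions are entire in $\gamma^2$ and $k$.

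Let $P=f\diag(r^{z+1-d},r^{z-1-d})$. For a sourceless solution $P\Phi'\to0$ at infinity. For real $k$, \eqref{master} then gives the energy identity
\begin{equation}\label{energy}
-\Phi^\dagger P\Phi'\Big|_{r_1}=\int_{r_1}^\infty\!dr\,\Big[\Phi'^\dagger P\Phi'+\frac{\gamma^2\,\Phi^\dagger P\Phi}{r^{2z+2}f^2}+r^{z-d-3}|k\psi-qa|^2+k^2r^{z-d-5}|a|^2\Big]\,.
\end{equation}

We also need the Schr\"odinger form. Put
\begin{equation}
\xi=\int_r^\infty\frac{dr}{r^{z+1}f}\,,\qquad\Psi=\binom{r^{-d/2}\psi}{r^{-d/2-1}a}\,,\qquad U=r^{2z}f\,.
\end{equation}
Then $\partial_\xi^2\Psi=(\gamma^2+V)\Psi$, with
\begin{equation}\label{V}
V=U\left[\frac{k^2}{r^2}+\begin{pmatrix}\sigma_d&-kq/r\\-kq/r&q^2+\sigma_{d+2}\end{pmatrix}\right],\qquad
\sigma_j=\frac j2\Big[\Big(d+\frac j2\Big)f-N\Big]\,.
\end{equation}
The Wronskian $W(\Psi,\tilde\Psi)=\Psi^T\partial_\xi\tilde\Psi-\partial_\xi\Psi^T\tilde\Psi$ is constant. We denote by $G$ the matrix whose columns are the solutions \eqref{basis} in the variables $\Psi$. Evaluating at infinity gives $W(G,G)=0$.

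\section{Transverse fluctuations and the subdiffusive curve}\label{s3}

In this section $k$ and $\gamma$ are real and non-negative unless stated otherwise.

\subsection{The flux matrix and pole skipping}\label{flux}

Continue $G$ around the horizon to the interior $0<r<1$, through the upper or the lower half plane, and call the results $G_+$ and $G_-$. Define
\begin{equation}
E(\gamma,k)=\frac1{2i}W(G_-,G_+)\,.
\end{equation}
For the solution $\Psi=G_+c$, the number $c^\dagger Ec$ is the flux $\im(\Psi^\dagger\partial_\xi\Psi)$ in the interior. The matrix $E$ is entire in $\gamma^2$ and $k$. The symmetry $(k,a)\to(-k,-a)$ shows that $\det E$ is even in $k$.

\subsubsection{Zeros of the determinant}

The function $\zeta=e^{-N\xi}$ is analytic at $r=1$ and has a simple zero there, so $V=\sum_{m\ge1}V_m\zeta^m$. A solution is ingoing if $e^{-\gamma\xi}\Psi$ is analytic at the horizon. For non-integer $\gamma/\kappa$ the ingoing solutions are the columns of
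\begin{equation}\label{rec}
F_\gamma=e^{\gamma\xi}\sum_{m\ge0}c_m\zeta^m\,,\qquad c_0=1\,,\qquad
N^2m\Big(m-\frac\gamma\kappa\Big)c_m=R_m\equiv\sum_{j=1}^mV_jc_{m-j}\,.
\end{equation}
Their Wronskians are $W(F_{\pm\gamma},F_{\pm\gamma})=0$ and $W(F_\gamma,F_{-\gamma})=-2\gamma$. Write
\begin{equation}
G=F_\gamma\,\alpha+F_{-\gamma}\,\beta
\end{equation}
with real matrices $\alpha,\beta$. The condition $W(G,G)=0$ says that $\alpha^T\beta$ is symmetric. The continuation $G_\pm$ sends $\xi\to\xi\mp i\pi/N$, and therefore
\begin{equation}\label{Eab}
E=-2\gamma\sin\Big(\frac{\pi\gamma}\kappa\Big)\,\alpha^T\beta\,.
\end{equation}
In particular $E$ is real and symmetric. We call its eigenvalues $\mu_1\le\mu_2$.

The matrix $\alpha=W(F_{-\gamma},G)/2\gamma$ is regular for every $\gamma>0$. It is also invertible. Indeed, if $\alpha c=0$, then $Gc$ decays at the horizon, and \eqref{energy} with $r_1\to1$ forces $c=0$. A QNM is an ingoing sourceless solution, so for non-integer $\gamma/\kappa$ it exists exactly when $\det\beta=0$, that is, when $\det E=0$.

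As $\gamma\to n\kappa$, the matrix $F_\gamma$ has the pole $F_{-\gamma}R_n/[N^2n(n-\gamma/\kappa)]$. Since $G$ is regular, $\beta$ has the compensating pole, and \eqref{Eab} becomes
\begin{equation}\label{En}
E(n\kappa,k)=(-1)^{n+1}\frac\pi N\,\alpha^TR_n\,\alpha\,.
\end{equation}
At this frequency $Gc$ contains a logarithm proportional to $F_{-\gamma}R_n\alpha c\,\ln\zeta$. It is ingoing exactly when $R_n\alpha c=0$. Moreover, $\det R_n=0$ is the condition for more than two independent ingoing solutions, which defines a pole-skipping point \cite{BDV}. We conclude:
\begin{quote}
\emph{The purely damped modes are the zeros of $\det E$ with $\gamma>0$. Those on a level $\gamma=n\kappa$ are precisely the pole-skipping points of that level with real momentum.}
\end{quote}

For $n=1$, Eq.~\eqref{V} shows that $R_1=V_1$ is a positive multiple of
\begin{equation}\label{R1}
\begin{pmatrix}k^2-d\kappa&-kq\\-kq&k^2+q^2-(d+2)\kappa\end{pmatrix}.
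\end{equation}
Its determinant vanishes at
\begin{equation}\label{kpm}
k_\pm^2=\kappa\Big[d+1\pm\sqrt{1+4d(z-1)}\Big]>0\,,
\end{equation}
in agreement with \cite{LWW} for $d=2$. Thus $E(\kappa,k)$ is negative definite for $k<k_-$, indefinite for $k_-<k<k_+$, and positive definite for $k>k_+$.

\subsubsection{The two axes}

At $\gamma=0$ we have $G\simeq A+B\xi$ near the horizon, where the columns of $B$ are the horizon values of $-P\Phi_i'$. The shift of $\xi$ gives $E=\frac\pi NB^TB$. If $Bc=0$, the left side of \eqref{energy} vanishes at the horizon, which for $k\ne0$ forces $c=0$. Hence
\begin{equation}\label{static}
E(0,k)=\frac\pi NB^TB>0\qquad(k>0)\,.
\end{equation}
The same argument gives $B_{22}\ne0$ at $k=0$.

At $k=0$ the fields decouple and $E$ is diagonal. The first column obeys
\begin{equation}
(r^N-1)\,r\psi'=r^{2d}H\,,\qquad(r^N-1)\,rH'=\gamma^2\psi\,,
\end{equation}
and $E_{11}=-\im(\bar\psi H)$ in the interior. Near the singularity $\psi\to\psi_0$ and $H=H_0-\gamma^2\psi_0\ln r+o(1)$, so $E_{11}=-\im(\bar\psi_0H_0)$.

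Now consider $J=\im(\bar\psi H)$ on the ray $r=\rho e^{i\pi/N}$, where $r^N=-\rho^N$. No zero of $f$ lies between this ray and the positive axis. We find
\begin{equation}
\frac{dJ}{d\rho}=-\sin\Big(\frac{2\pi z}N\Big)\frac{\rho^{2d-1}|H|^2}{1+\rho^N}\,,\qquad J(\infty)=0\,,\qquad J(0)=-E_{11}-\frac\pi N\gamma^2|\psi_0|^2\,.
\end{equation}
The sine is positive because $z<d$. Integrating gives, for every $\gamma>0$,
\begin{equation}\label{neg}
E_{11}(\gamma,0)=-\frac\pi N\gamma^2|\psi_0|^2-\sin\Big(\frac{2\pi z}N\Big)\int_0^\infty\frac{\rho^{2d-1}|H|^2}{1+\rho^N}\,d\rho<0\,.
\end{equation}
So $\mu_1$ is positive on one axis and negative on the other. This is the basic reason why the hydrodynamic mode cannot leave the imaginary axis for good.

\subsubsection{The hydrodynamic limit}

We check that the zero of $\det E$ near the origin is the known subdiffusive mode. At $k=0$ and small $\gamma$ we have $\psi=1+O(\gamma^2)$ and $H=O(\gamma^2)$. Eq.~\eqref{neg} then gives $E_{11}=-\pi\gamma^2/N+O(\gamma^4)$.

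At $\gamma=0$, add $q$ times the first equation of \eqref{master} to $k$ times the second, and integrate. For the column $\Phi_i=(\psi_i,a_i)^T$ this gives
\begin{equation}
qB_{1i}+kB_{2i}=k^3\int_1^\infty r^{z-d-5}a_i\,dr\,.
\end{equation}
The constant vector $(1,k/q)$ solves the static equations up to $O(k^3)$. Hence $a_1=k/q+O(k^3)$ and $B_{21}=O(k^3)$. It follows that $\det B=B_{22}D_4k^4+O(k^6)$, where
\begin{equation}
D_4=\frac1{2(z-1)(z+d)(d+4-z)}\,.
\end{equation}
Together these expansions give
\begin{equation}
\det E=\Big(\frac{\pi B_{22}}N\Big)^2\big(D_4^2k^8-\gamma^2\big)+O(k^{10},\gamma^2k^2,\gamma^4)\,.
\end{equation}
By the implicit function theorem in $\gamma^2$, the only purely damped mode near the origin is $\gamma=D_4k^4+O(k^6)$. For $d=2$ this is the mode of \cite{LWW}, with the coefficient found in \cite{LW}.

\subsection{Below the first Matsubara frequency}\label{strip}

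For $0<\gamma<\kappa$ the problem is variational. Write $\Phi=e^{\gamma\xi}(u,b)^T$. Then \eqref{master} are the Euler-Lagrange equations of
\begin{equation}
\begin{split}
\mathcal F[u,b]&=\mathcal K_d[u]+\mathcal K_{d+2}[b]+\int_1^\infty e^{2\gamma\xi}\,r^{z-d-3}\Big[(ku-qb)^2+\frac{k^2b^2}{r^2}\Big]dr\,,\\
\mathcal K_j[u]&=\int_1^\infty e^{2\gamma\xi}\Big[r^{z+1-j}fu'^2-j\gamma\,r^{-j-1}u^2\Big]dr\,.
\end{split}
\end{equation}
The weight $e^{2\gamma\xi}\sim(r-1)^{-\gamma/\kappa}$ is integrable at the horizon. We admit real bounded trial functions for which the integrals converge.

For the sourceless solution $Gc$, the horizon value of $(u,b)^T$ is $\alpha c$, and $e^{2\gamma\xi}P(u',b')^T\to2\gamma\beta c$ there. Integration by parts gives $\mathcal F=-2\gamma\,c^T\alpha^T\beta c$. Any other trial function with the same horizon value differs from this one by a function $\eta$ that vanishes at $r=1$. The cross term in $\mathcal F$ is zero. Also, $\mathcal F[\eta]$ equals the positive integral in \eqref{energy} evaluated on $e^{\gamma\xi}\eta$, since the two integrands differ by a total derivative. Therefore
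\begin{equation}\label{var}
\min_{(u,b)^T|_{r=1}=\alpha c}\mathcal F[u,b]=\frac{c^TEc}{\sin(\pi\gamma/\kappa)}\,.
\end{equation}

\subsubsection{Bounds on the dispersion relation}

For $k>0$ and a constant $m>0$, define the quadratic form
\begin{equation}
\mathcal M_m(u,b)=(ku-qb)^2-m\gamma u^2+\big(k^2-(m+2)\gamma\big)b^2\,.
\end{equation}
It is non-negative exactly when $\gamma\le\gamma_m(k)$, where $\gamma_m(k)$ is the smaller root of
\begin{equation}\label{gm}
(k^2-m\gamma)\big(k^2-(m+2)\gamma\big)=mq^2\gamma\,.
\end{equation}
Note that $\gamma_m<k^2/(m+2)$.

For a lower bound, expand $\int e^{2\gamma\xi}r^{z+1-j}f(u'-\gamma r^{-z-1}u)^2dr\ge0$ and integrate the cross term by parts. This gives
\begin{equation}
\mathcal K_j[u]\ge\int_1^\infty e^{2\gamma\xi}\Big[\gamma^2(2-f)\,r^{-z-j-1}-(N+j)\gamma\,r^{-N-j-1}\Big]u^2dr\,.
\end{equation}
Since $2z+d>4$, for $j=d$ or $d+2$ and $u\not\equiv0$ we obtain
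\begin{equation}\label{hardy}
\mathcal K_j[u]>-(N+j)\gamma\int_1^\infty e^{2\gamma\xi}r^{z-d-5}u^2dr\,.
\end{equation}
Consequently $\mathcal F>\int e^{2\gamma\xi}r^{z-d-5}\mathcal M_{z+2d}(u,b)\,dr$. Thus $E>0$ whenever $\gamma\le\gamma_{z+2d}(k)$.

For an upper bound, take $(u,b)$ constant and equal to the null vector of $\mathcal M_d$ at $\gamma=\gamma_d(k)$. This vector satisfies $(ku-qb)^2\le d\gamma_du^2$. The integrand of $\mathcal F$ is $e^{2\gamma\xi}r^{-d-3}$ times
\begin{equation}
r^z\big[(ku-qb)^2-d\gamma\,r^{2-z}u^2\big]+\big[k^2r^{z-2}-(d+2)\gamma\big]b^2\,.
\end{equation}
For $\gamma\ge\gamma_d$ this expression is non-positive at $r=1$ and decreases with $r$, because $z<2$. Hence $\mu_1<0$ for $\gamma_d(k)\le\gamma<\kappa$.

Every zero of $\mu_1$ with $0<\gamma<2\pi T$ therefore satisfies
\begin{equation}\label{bounds}
\gamma_{z+2d}(k)<\gamma<\gamma_d(k)\,.
\end{equation}
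Both bounds are quartic at small $k$, where $\gamma_m\simeq k^4/(mq^2)$. Comparison with \eqref{R1} shows that $\gamma_d(k_+)=2\pi T$.

\subsubsection{Uniqueness of the hydrodynamic branch}

Let $(u,b)$ be the QNM at a zero of $\mu_1$ in this strip. The zero eigenvalue is simple. Otherwise $E=0$, so that $\mathcal F\ge0$ for all trial functions, with equality for the solution whose horizon value is $(1,-1)$. Replacing that solution by $(|u|,|b|)$ would lower $\mathcal F$ strictly, a contradiction.

The $k$ derivative of the minimum \eqref{var} at fixed horizon value is the explicit derivative of $\mathcal F$. The equation for $b$, multiplied by $b$ and integrated, reads
\begin{equation}
\mathcal K_{d+2}[b]+\int_1^\infty e^{2\gamma\xi}r^{z-d-3}\Big[\frac{k^2b^2}{r^2}-qb\,(ku-qb)\Big]dr=0\,.
\end{equation}
Using this relation, we find
\begin{equation}
\frac k2\,\partial_k\mathcal F=\mathcal K_{d+2}[b]+\int_1^\infty e^{2\gamma\xi}r^{z-d-3}\Big[(ku-qb)^2+\frac{2k^2b^2}{r^2}\Big]dr\,.
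\end{equation}
The upper bound in \eqref{bounds} implies $2k^2>(2d+4)\gamma>(N+d+2)\gamma$. By \eqref{hardy} the derivative is positive.

So at fixed $\gamma$, the eigenvalue $\mu_1$ crosses zero only upwards and transversally. It is negative at $k=0$ and positive at large $k$, so it has exactly one zero $k(\gamma)$, which is analytic in $\gamma$. By \eqref{bounds}, $k(\gamma)\to0$ as $\gamma\to0$, so this branch is the subdiffusive mode. It also stays bounded as $\gamma\to\kappa$. It must then tend to $k_+$, the only zero of $\mu_1$ on the first level.

\subsubsection{The gapped mode}

At $k=0$, Eq.~\eqref{neg} shows that purely damped modes are zeros of $E_{22}$. We may set $u=0$, and then
\begin{equation}
\mathcal F=\int_1^\infty e^{2\gamma\xi}\Big[r^{z-1-d}fb'^2+r^{-d-3}\big(q^2r^z-(d+2)\gamma\big)b^2\Big]dr\,.
\end{equation}
This is positive for $\gamma\le q^2/(d+2)$. For the trial function $b=r^{2-2z}$, integration by parts gives
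\begin{equation}
\mathcal F=-\int_1^\infty e^{2\gamma\xi}r^{-d-3}b^2\big[(4z+d-2)\gamma-2q^2r^{-d}\big]dr\,,
\end{equation}
which is negative for $\gamma\ge2q^2/(4z+d-2)$. This threshold is below $\kappa$. Thus $E_{22}$ has a zero $\gamma=\omega_0$ with
\begin{equation}\label{gap}
\frac{4(z-1)}{d+2}<\frac{\omega_0}{2\pi T}<\frac{8(z-1)}{4z+d-2}\,.
\end{equation}
For $d=2$ this reads $z-1<\omega_0/2\pi T<2(z-1)/z$.

To prove uniqueness, let $v=e^{-\gamma\xi}G_{22}$. It has no zeros by \eqref{energy}, so it is positive, and it obeys
\begin{equation}\label{v}
\partial_\xi\big(e^{2\gamma\xi}\partial_\xi v\big)=e^{2\gamma\xi}\,V_{22}\,v\,,
\end{equation}
where $V_{22}=U(q^2+\sigma_{d+2})$ is the lower diagonal entry of \eqref{V}. The factor $q^2+\sigma_{d+2}$ increases with $r$. So, as $\xi$ grows, $V_{22}$ changes sign at most once, from positive to negative. The function $e^{2\gamma\xi}\partial_\xi v$ is positive at small $\xi$ and tends to $-2\gamma\beta_{22}$ at the horizon. At a zero of $\beta_{22}$ it is therefore positive everywhere. Differentiating \eqref{v} in $\gamma$ and integrating the Wronskian of $v$ and $\partial_\gamma v$ gives, at such a zero,
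\begin{equation}
\gamma\,\alpha_{22}\,\partial_\gamma\beta_{22}=\int_0^\infty e^{2\gamma\xi}\,v\,\partial_\xi v\,d\xi>0\,.
\end{equation}
All zeros are thus simple and are crossed in the same direction, so there is only one in $0<\gamma<\kappa$. There is none at $\gamma=\kappa$, by \eqref{R1}. Since $\det E$ is even in $k$, this zero continues to small $k$ as a purely damped mode $\omega=-i\omega_0-iDk^2+O(k^4)$ with real $D$. This is the form found numerically in \cite{LWW}.

\subsection{Large momentum from matching to the singularity}\label{large}

When $k$ or $\gamma$ is large, the flux is determined near $r=0$. The tortoise distance from the singularity is
\begin{equation}
X=\int_0^r\frac{r^{d-1}dr}{1-r^N}\simeq\frac{r^d}d\,,\qquad dX=d\xi\,.
\end{equation}
Introduce a large scale $L$ and set
\begin{equation}
\hat X=L^dX\,,\qquad\hat\gamma=L^{-d}\gamma\,,\qquad\hat k^2=L^{2-N}k^2\,,\qquad p=\frac{d+2-z}d\in\Big(1,\frac32\Big)\,.
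\end{equation}
In these variables the off-diagonal entries of \eqref{V} are of order $L^{-N/2}$. As $L\to\infty$, each component of $\Psi$ obeys
\begin{equation}\label{inner}
\partial_{\hat X}^2Y=\Big[\hat\gamma^2+\frac{\nu^2-\frac14}{\hat X^2}-\frac{\hat k^2}{(d\,\hat X)^p}\Big]Y\,,
\end{equation}
with $\nu=\nu_1=1$ for $\psi$ and $\nu=\nu_2=1+1/d$ for $a$. Up to rescaling, this equation depends only on
\begin{equation}
\epsilon=d^{-p}\,k^2\gamma^{p-2}\in[0,\infty]\,.
\end{equation}

Appendix~\ref{appB} proves that the sourceless condition selects the solution of \eqref{inner} that decays along a ray with $\pi/2<\arg\hat X<\pi$. Let $e_\nu$ be the flux of that solution on the positive axis, in the normalization fixed there. The precise statement is that invertible matrices $C_\pm$ exist, complex conjugate for real parameters, such that
\begin{equation}\label{limit}
L^{-d}\,C_-^TE\,C_+\;\longrightarrow\;\diag(e_{\nu_1},e_{\nu_2})\,.
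\end{equation}
The convergence is uniform on compact sets of $(\hat\gamma,\hat k)\ne(0,0)$, including the axes. It also holds, with holomorphic $C_\pm$, when $\hat\gamma$ and $\hat k$ have small complex phases.

Appendix~\ref{appA} determines the sign of $e_\nu$ for $\frac12<\nu\le\frac32$. It is negative for $0<\epsilon<\epsilon_*(\nu)$, has a simple zero at $\epsilon_*(\nu)$, and is positive for $\epsilon_*(\nu)<\epsilon\le\infty$. At $\epsilon=0$ it is negative if $\nu<\frac32$. The threshold is the unique solution of
\begin{equation}\label{quant}
\sum_{m\ge1}\arctan\frac{\epsilon_*\sin\varphi}{\epsilon_m-\epsilon_*\cos\varphi}=\pi\Big(\nu-\frac12\Big)\,,\qquad\varphi=\pi(2-p)\,.
\end{equation}
Here $\epsilon_m(\nu)>0$ are the eigenvalues of the self-adjoint radial problem \eqref{osc}. The threshold increases strictly with $\nu$, so $\epsilon_*(\nu_2)>\epsilon_*(\nu_1)$.

Take $L=\max(\gamma^{1/d},k^{2/(N-2)})$. A congruence preserves the signature, so \eqref{limit} has the following consequence for large $L$. Outside any fixed neighbourhood of $\epsilon_*(\nu_2)$, the eigenvalue $\mu_1$ has the sign of $\epsilon-\epsilon_*(\nu_2)$. Inside a small neighbourhood, Hurwitz's theorem gives exactly one zero of $\det E$ in $\gamma$ at fixed $k$. This zero is simple, and it is real because complex zeros come in pairs. The derivatives in \eqref{limit} converge as well, so the zero increases with $k$.

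Hence for all $k$ above some $K$ there is an increasing analytic function $\gamma_\star(k)$ with
\begin{equation}\label{sign}
\mu_1>0\quad\text{for }0\le\gamma<\gamma_\star(k)\,,\qquad\mu_1<0\quad\text{for }\gamma>\gamma_\star(k)\,.
\end{equation}
It is the smallest damping rate of any purely damped mode at that momentum. Solving $\epsilon=\epsilon_*(\nu_2)$ for $\gamma$ gives \eqref{main}:
\begin{equation}\label{C}
\gamma_\star(k)\simeq C\,k^{\frac{2d}{z+d-2}}\,,\qquad C=\Big[d^{\,p}\,\epsilon_*\Big(1+\frac1d\Big)\Big]^{-\frac d{z+d-2}}\,.
\end{equation}

As a check, set $d=2$ and $z=1$, so that $p=3/2$. The equation for $\psi$ is then the shear equation of the Schwarzschild-AdS$_4$ brane. Appendix~\ref{appA} gives $\epsilon_*(1)=\sqrt3/2$, which corresponds to $\gamma=k^4/6$. Setting $\gamma=2\pi Tn$ reproduces the known pole-skipping momenta $k_n=4\pi Tn^{1/4}/\sqrt3$ \cite{GV}. The Lifshitz mode is governed instead by $\nu_2=3/2$. There $\epsilon_*=3/\sqrt2$, so $C\to1/36$ as $z\to1$.

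\subsection{The dispersion curves}

We use a standard fact of plane topology. Suppose a continuous function on a closed rectangle vanishes at exactly two boundary points, and has opposite signs on the two boundary arcs between them. Then these points lie in the same connected component of its zero set. The zero sets of $\mu_1$ and $\mu_2$ are given by $\det E=0$ together with a sign condition on $\operatorname{tr}E$, so they are semianalytic. Such sets can be triangulated \cite{Loj}, and their connected components are arcwise connected.

Apply this to $\mu_1$ on $0\le k\le K$, $0\le\gamma\le2\gamma_\star(K)$, with $K$ large. On the bottom edge $\mu_1>0$ by \eqref{static}. On the left edge $\mu_1<0$ by \eqref{neg}. On the top edge $\mu_1<0$ by Sec.~\ref{large}. On the right edge it changes sign once, by \eqref{sign}. The two boundary zeros are the origin and $(K,\gamma_\star(K))$, and so an arc of purely damped modes joins them. Attaching the graph of $\gamma_\star$ for $k\ge K$ gives the curve $\mathcal C$.

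By Sec.~\ref{strip}, the curve $\mathcal C$ starts as the subdiffusive mode and follows the graph $k(\gamma)$ up to $(k_+,2\pi T)$. Both $k$ and $\gamma$ tend to infinity along it, so it reaches every $k>0$ and every level $\gamma=2\pi Tn$. By Sec.~\ref{flux}, each point where it meets a level is a pole-skipping point. This proves statements 1--3 of the introduction.

Next apply the same fact to $\mu_2$ on $0\le k\le K$, $0\le\gamma\le\kappa$. It is positive on the bottom and right edges. On the left edge it changes sign once, at $\omega_0$. On the top edge it changes sign once, at $k_-$. An arc of purely damped modes therefore joins the gapped mode $(0,\omega_0)$ to the pole-skipping point $(k_-,2\pi T)$. This completes the proof of statement 4.

Finally, \eqref{limit} locates the pole-skipping points of high levels. For every large $n$ there are two with positive momenta
\begin{equation}
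k_{n,i}^2\simeq d^{\,p}\,\epsilon_*(\nu_i)\,(2\pi Tn)^{\frac{z+d-2}d}\,,\qquad i=1,2\,,
\end{equation}
and the larger one lies on $\mathcal C$. For $d\ge3$ there are no others with $k>0$, since then neither $e_{\nu_1}$ nor $e_{\nu_2}$ vanishes at $\epsilon=0$. For $d=2$, any others must have $\epsilon\to0$ as $n\to\infty$.

\section{Conclusion and discussion}\label{s4}

We have shown that the quartic shear mode of the Lifshitz EMD black brane is the beginning of a curve of purely damped modes that extends to all real momenta. In two spatial dimensions its ends are
\begin{equation}
\omega\simeq-iD_4\,r_h^{z-4}\,k^4\quad(k\ll r_h)\,,\qquad\omega\simeq-iC\,r_h^{z-4/z}\,k^{4/z}\quad(k\gg r_h)\,.
\end{equation}
The first exponent is independent of $z$ and is explained by hydrodynamics \cite{LW}. The second is set by the geometry near the singularity, and differs from the Lifshitz scaling $\omega\sim k^z$. Between the two ends, the curve passes through a pole-skipping point at every Matsubara frequency. We have also established the gapped mode and bounded its frequency.

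Several questions are not settled by this work.
\begin{itemize}
\item We have shown that $\mathcal C$ is a graph over $\gamma$ below the first level, and a graph over $k$ at small and at large momentum. We have not excluded that it turns back in $k$ in between. A turning point would be a collision of two purely damped modes.
\item The gapped mode has been followed only to the first level. The conjecture of \cite{LWW} that it passes through all higher levels remains open. So does their count of exactly two positive momenta at every level for $d=2$.
\item We have studied only the imaginary frequency axis. At large $k$, modes with nonzero real part may live longer than those on $\mathcal C$.
\item For $z\ge2$ we have $p\le1$, and the product formula of Appendix~\ref{appA} no longer applies. It would be interesting to find the large-momentum law there, and in the axion model of \cite{LW}.
\end{itemize}

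\appendix

\section{The oscillator at the singularity}\label{appA}

For $\hat\gamma>0$ we rescale \eqref{inner} to
\begin{equation}\label{osc}
Y''=\Big[1+\frac{\nu^2-\frac14}{X^2}-\frac\epsilon{X^p}\Big]Y\,,\qquad1<p<2\,,\quad\nu>0\,.
\end{equation}
The variable $x\propto X^{1-p/2}$ turns this into a radial oscillator with potential $x^{2M}$, where $M=p/(2-p)>1$, and energy proportional to $\epsilon$. We use the functional relation of Dorey, Dunning and Tateo \cite{DDT} for this oscillator.

The potential is integrable at infinity, so there is a unique solution $Y_0(X,\epsilon)\sim e^{-X}$ in $|\arg X|\le\pi/2$ \cite{Olver}. Let $\mathsf Q(\epsilon)=\lim_{X\to0}X^{\nu-1/2}Y_0$. Its zeros $\epsilon_m$ are the eigenvalues of \eqref{osc} on the positive axis, with $Y\sim X^{\nu+1/2}$ at the origin and decay at infinity. They are positive and simple, and they increase with $\nu$ by the min-max principle. The function $\mathsf Q$ is entire of order $(M+1)/2M=1/p<1$ \cite{DDT}. Hence
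\begin{equation}\label{prod}
\mathsf Q(\epsilon)=\mathsf Q(0)\prod_{m\ge1}\Big(1-\frac\epsilon{\epsilon_m}\Big)\,,\qquad\mathsf Q(0)>0\,.
\end{equation}

With $\varphi=\pi(2-p)$, the functions $Y_\pm=Y_0(e^{\mp i\pi}X,e^{\pm i\varphi}\epsilon)$ also solve \eqref{osc}. They behave as $e^X$ for $\pi/2\le\pm\arg X\le3\pi/2$, so $Y_+$ is the solution selected in Sec.~\ref{large}. Evaluating on $\arg X=\pm\pi/2$ gives $W(Y_\pm,Y_0)=-2$. It follows that $Y_+-Y_-=2i\,\mathsf T(\epsilon)\,Y_0$ for an entire function $\mathsf T$. For real $\epsilon$ and $X>0$,
\begin{equation}
\im Y_+=\mathsf T\,Y_0\,,\qquad\im(\bar Y_+Y_+')=-2\mathsf T\,.
\end{equation}
Thus $e_\nu$ is a positive multiple of $-\mathsf T$. Taking $X\to0$ in the first relation and using \eqref{prod} gives
\begin{equation}\label{TQ}
\begin{gathered}
\mathsf T(\epsilon)\,\mathsf Q(\epsilon)=|\mathsf Q(e^{i\varphi}\epsilon)|\,\sin\Big[\pi\Big(\nu-\frac12\Big)-\Theta(\epsilon)\Big]\,,\\
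\Theta(\epsilon)=-\sum_m\arg\Big(1-\frac{e^{i\varphi}\epsilon}{\epsilon_m}\Big)\,.
\end{gathered}
\end{equation}
Each term of $\Theta$ rises from $0$ to $\pi-\varphi$ with positive derivative, so $\Theta$ rises from $0$ to $\infty$. The positive zeros of $\mathsf{TQ}$ are therefore simple. They solve $\Theta=\pi(\nu-\frac12+j)$, with one zero for each integer $j>\frac12-\nu$.

Each of these zeros belongs to exactly one of $\mathsf T$ and $\mathsf Q$. It moves continuously with $\nu$ and stays simple, so it cannot pass from one function to the other. It is enough to decide the matter at one convenient value of $\nu$ for each $j$.

The zeros with $j\ge1$ exist for all $\nu>0$, and we take $2\nu<2-p$. Suppose $\mathsf T(\epsilon)=0$ for some $\epsilon>0$, and write $Y_+=X^{1/2-\nu}h$. The limits $h_0$ of $h$ and $h_1$ of $X^{1-2\nu}h'$ at the origin exist, do not depend on the direction, and are real. Multiply the equation for $h$ by $\bar h$ and integrate along $X=\ell e^{i\pi}$. This gives
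\begin{equation}
-h_0h_1=e^{-2\pi i\nu}\int_0^\infty\ell^{1-2\nu}\Big[|\partial_\ell h|^2+|h|^2-\epsilon\,e^{i\varphi}\ell^{-p}|h|^2\Big]d\ell\,.
\end{equation}
Since $0<2\pi\nu<\varphi<\pi$, the right side has a negative imaginary part, a contradiction. So all zeros with $j\ge1$ belong to $\mathsf Q$.

The zero with $j=0$ exists for $\nu>\frac12$. It tends to $0$ as $\nu\to\frac12$, while $\epsilon_1$ does not, so it belongs to $\mathsf T$. Zeros with $j<0$ do not occur for $\nu\le\frac32$.

For $\frac12<\nu\le\frac32$, then, $\mathsf T$ has exactly one positive zero $\epsilon_*$, and it is simple. It solves $\Theta=\pi(\nu-\frac12)$, which is \eqref{quant}. By \eqref{TQ}, $\mathsf T>0$ on $(0,\epsilon_*)$ and $\mathsf T(0)=-\cos\pi\nu$. At fixed $\epsilon$ the phase $\Theta$ decreases with $\nu$, so $\epsilon_*$ increases strictly with $\nu$.

It remains to treat $\hat\gamma=0$. The decaying solution of \eqref{inner} is then $\hat X^{1/2}H^{(1)}_{2\nu/(2-p)}(s\hat X^{1-p/2})$ with a constant $s>0$. The Wronskian of Bessel functions shows that its flux is positive. This establishes all the signs used in Sec.~\ref{large}.

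For $p=3/2$, direct substitution gives the solutions
\begin{equation}
\begin{aligned}
Y_+&=e^X\big(1+\epsilon X^{-1/2}\big)&&\text{for }\ \nu=1\,,\ \ \epsilon=\sqrt3/2\,,\\
Y_+&=e^X\big(1+\epsilon X^{-1/2}+\tfrac54X^{-1}\big)&&\text{for }\ \nu=\tfrac32\,,\ \ \epsilon=3/\sqrt2\,.
\end{aligned}
\end{equation}
They are real on the positive axis, so these values of $\epsilon$ are the thresholds $\epsilon_*$.

\section{Convergence of the matching}\label{appB}

This appendix proves \eqref{limit}. Fix a compact set of $(\hat\gamma,\hat k)\ne(0,0)$, at first real. Constants may depend on this set but not on $L$. We write $A\asymp B$ when $A/B$ is bounded above and below by positive constants.

\paragraph{The contour.} In the variable $r^N$, the function $X$ is a Schwarz-Christoffel map. It sends the sector $0<\arg r<\pi/N$ onto the region $0<\im X<\pi/N$, $0<\arg X<\pi d/N$. The interior of the black hole is the lower edge and the exterior is the upper edge. Since $z<d$, we can fix $\theta\in(\pi z/N,\pi/2)$. The segment
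\begin{equation}
X=\ell\,e^{i(\pi-\theta)}\,,\qquad0<\ell\le\ell_1\,,
\end{equation}
runs inside this region from the singularity to a finite exterior point $r_1$. On it $|r|\asymp\ell^{1/d}$ and $|U/r^2|\asymp\ell^{-p}$.

Both terms of $U/r^2=r^{2z-2}-r^{z-d-2}$ have positive imaginary part in the sector. The argument of their sum is zero at $r_1$ and has a limit in $(0,\pi)$ as $\ell\to0$. Hence $0\le\arg(U/r^2)\le\chi$ on the segment, for some $\chi<\pi$.

\paragraph{The estimate.} For a sourceless solution $\Psi=G_+c$, integration by parts gives
\begin{equation}\label{green}
-\Psi^\dagger\partial_\ell\Psi\Big|_{\ell_0}=e^{-i\theta}\,\Psi^\dagger\partial_\xi\Psi\Big|_{r_1}+\int_{\ell_0}^{\ell_1}\Big[|\partial_\ell\Psi|^2+e^{-2i\theta}\,\Psi^\dagger(\gamma^2+V)\Psi\Big]d\ell\,.
\end{equation}
The quantity $\Psi^\dagger\partial_\xi\Psi$ at $r_1$ is non-negative. It is the sum of $-\Phi^\dagger P\Phi'$, which is non-negative by \eqref{energy}, and of terms from $\partial_\xi r^{-j/2}>0$ with $j=d,d+2$.

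Write $V=k^2U/r^2+\tilde V$, and put $\hat\ell=L^d\ell$ and
\begin{equation}
\mathcal P=|\gamma|^2+|k^2U/r^2|\asymp L^{2d}\big(|\hat\gamma|^2+|\hat k|^2\hat\ell^{-p}\big)\,.
\end{equation}
From \eqref{V} and $|kU/r|\le\mathcal P^{1/2}|U|^{1/2}$, we have for $\hat\ell\ge1$
\begin{equation}
\|\tilde V\|\le\text{const}\,\big(\ell^{-2}+\mathcal P^{1/2}\ell^{-1}\big)\le\text{const}\;\hat\ell^{\,(p-2)/2}\,\mathcal P\,.
\end{equation}
Apart from $\tilde V$, all terms on the right of \eqref{green} have phases in the interval $[-2\theta,\max(0,\chi-2\theta)]$, whose length is less than $\pi$. Rotate this interval to be centred on zero and take the real part. If $\hat\ell_0=L^d\ell_0$ is a large enough constant, the contribution of $\tilde V$ is absorbed, and
\begin{equation}\label{apriori}
\int_{\hat\ell_0}^{L^d\ell_1}\Big[|\partial_{\hat\ell}\Psi|^2+\big(|\hat\gamma|^2+|\hat k|^2\hat\ell^{-p}\big)|\Psi|^2\Big]d\hat\ell\le\text{const}\;|\Psi|\,|\partial_{\hat\ell}\Psi|\,\Big|_{\hat\ell_0}\,.
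\end{equation}

The same estimate holds when $\gamma$ and $k$ have small phases. In \eqref{energy} and \eqref{green}, multiply the equation for the second component by $e^{2i\arg k}$. The coupling term in \eqref{energy} becomes $e^{2i\arg k}|k\psi-qa|^2$. Every phase then shifts by at most $4\max(|\arg k|,|\arg\gamma|)$, and the phases still lie in an interval shorter than $\pi$.

\paragraph{The limit.} Take any sequence with $L\to\infty$ and convergent $(\hat\gamma,\hat k)$. The Cauchy data of the sourceless solutions at $\hat\ell_0$ form a two-dimensional subspace of $\mathbb C^4$. After passing to a subsequence, these subspaces converge. The rescaled equations converge to \eqref{inner} locally uniformly away from $\hat X=0$. By Fatou's lemma, every solution in the limiting subspace obeys \eqref{apriori} with the upper limit replaced by infinity.

Along the ray, each scalar equation \eqref{inner} has one decaying solution, and all other solutions grow exponentially or as a stretched exponential. This follows from the behaviour $e^{\pm\hat\gamma\hat X}$ when $\hat\gamma\ne0$, and from the Hankel functions when $\hat\gamma=0$. The limiting subspace must therefore be spanned by the two decaying solutions, whichever subsequence was chosen. The convergence is consequently uniform on the compact set.

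By \eqref{apriori}, a nonzero solution cannot vanish at $\hat\ell_0$, either before or after the limit. We may thus define $C_+$ by $G_+C_+=1$ at that point, and $C_-$ in the same way at the mirror point. These matrices are holomorphic in the parameters, and they fix the normalization of $e_\nu$. Finally, transport the solutions along the arcs $|\hat X|=\hat\ell_0$ to the positive axis. Evaluating the Wronskian there gives \eqref{limit}.

\begin{thebibliography}{99}
\bibitem{GLN} A.~Gromov, A.~Lucas and R.~M.~Nandkishore, \emph{Fracton hydrodynamics}, arXiv:2003.09429.
\bibitem{Ahn} Y.~Ahn, M.~Baggioli, K.-B.~Huh, H.-S.~Jeong, K.-Y.~Kim and Y.-W.~Sun, \emph{Holography and magnetohydrodynamics with dynamical gauge fields}, arXiv:2211.01760.
\bibitem{KLM} S.~Kachru, X.~Liu and M.~Mulligan, \emph{Gravity duals of Lifshitz-like fixed points}, arXiv:0808.1725.
\bibitem{Taylor} M.~Taylor, \emph{Non-relativistic holography}, arXiv:0812.0530.
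\bibitem{AP} T.~Andrade and C.~Pantelidou, \emph{Gravitational quasinormal modes for Lifshitz black branes}, arXiv:2202.08826.
\bibitem{LWW} Y.~Liu, Z.-L.~Wang and X.-M.~Wu, \emph{Shear subdiffusion in non-relativistic holography}, arXiv:2602.01971.
\bibitem{LW} Y.~Liu and X.-M.~Wu, \emph{Gapless shear dynamics under explicit translation breaking}, arXiv:2612.46068.
\bibitem{BDV} M.~Blake, R.~A.~Davison and D.~Vegh, \emph{Horizon constraints on holographic Green's functions}, arXiv:1904.12883.
\bibitem{Grozdanov} S.~Grozdanov, \emph{Bounds on transport from univalence and pole-skipping}, arXiv:2008.00888.
\bibitem{GV} S.~Grozdanov and M.~Vrbica, \emph{Pole-skipping of gravitational waves in the backgrounds of four-dimensional massive black holes}, arXiv:2303.15921.
\bibitem{YG} H.~Yuan and X.-H.~Ge, \emph{Pole-skipping and hydrodynamic analysis in Lifshitz, AdS$_2$ and Rindler geometries}, arXiv:2012.15396.
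\bibitem{FL} G.~Festuccia and H.~Liu, \emph{A Bohr-Sommerfeld quantization formula for quasinormal frequencies of AdS black holes}, arXiv:0811.1033.
\bibitem{AKRS} I.~Aniceto, P.~Kovtun, A.~Ratcliffe and M.~Spali\'nski, \emph{Shear viscosity from complex light-cone expansion}, arXiv:2610.32892.
\bibitem{XNL} Z.-Q.~Xiao, J.~Nian and L.~Li, \emph{Channel-resolved high-overtone quasinormal modes decode Kasner scaling inside black holes}, arXiv:2609.17426.
\bibitem{DIKZ} M.~Dodelson, C.~Iossa, R.~Karlsson and A.~Zhiboedov, \emph{A thermal product formula}, arXiv:2304.12339.
\bibitem{MN} L.~Motl and A.~Neitzke, \emph{Asymptotic black hole quasinormal frequencies}, arXiv:hep-th/0301173.
\bibitem{HH} G.~T.~Horowitz and V.~E.~Hubeny, \emph{Quasinormal modes of AdS black holes and the approach to thermal equilibrium}, arXiv:hep-th/9909056.
\bibitem{DDT} P.~Dorey, C.~Dunning and R.~Tateo, \emph{Spectral equivalences, Bethe ansatz equations, and reality properties in PT-symmetric quantum mechanics}, arXiv:hep-th/0103051.
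\bibitem{Shin} K.~C.~Shin, \emph{On the reality of the eigenvalues for a class of PT-symmetric oscillators}, arXiv:math-ph/0201013.
\bibitem{KI} H.~Kodama and A.~Ishibashi, \emph{Master equations for perturbations of generalized static black holes with charge in higher dimensions}, arXiv:hep-th/0308128.
\bibitem{RS} S.~F.~Ross and O.~Saremi, \emph{Holographic stress tensor for non-relativistic theories}, arXiv:0907.1846.
\bibitem{Loj} S.~{\L}ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964) 449.
\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press (1974), Chapter 6.
\end{thebibliography}

\end{document}
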